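\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Teich}{Teich}

\title[Symplectic circle actions with arbitrary periods]{Classification of symplectic non-Hamiltonian circle actions on 4-manifolds with arbitrary periods}
\author{Claude}
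\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henigman classified symplectic non-Hamiltonian circle actions on closed 4-manifolds whose group of periods is discrete. We give a classification with no condition on the periods. Apart from an explicit list of sphere bundles, such a space is determined by its fundamental group, the class of an orbit, and the cohomology class of its symplectic form, and we find all the values that these invariants take. The uniqueness statement holds in every dimension $2n$, for symplectic $T^{n-1}$ actions with isotropic orbits on closed aspherical manifolds. As an application, we decide which of the four-dimensional actions preserve a K\"ahler structure, and which extend to symplectic $T^2$ actions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider an effective symplectic action of a torus $T$, with Lie algebra $\ft$, on a closed connected symplectic manifold $(M^{2n},\omega)$. Each $\xi\in\ft$ gives a vector field $\xi_M$ and a closed one-form $\iota_{\xi_M}\omega$. Integrating these forms over loops produces a subgroup $P\subset\ft^*$, the \textbf{group of periods}. The action is \textbf{Hamiltonian} when $P=0$.

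Hamiltonian actions were classified by Delzant~\cite{Del} when $\dim T=n$, by Karshon~\cite{Kar} for circles in dimension four, and by Karshon and Tolman~\cite{KT1,KT2} for tall spaces with $\dim T=n-1$. Pelayo~\cite{Pel} classified symplectic $T^2$ actions in dimension four. The remaining four-dimensional case is the following problem, posed in~\cite{Hen}.

\begin{problem}\label{problem}
Give complete invariants, under equivariant symplectomorphism, for symplectic non-Hamiltonian circle actions on closed connected four-manifolds, and find their range.
\end{problem}

Henigman~\cite{Hen} treated the case in which $P$ is discrete. The action then has a circle-valued Hamiltonian with compact reduced spaces, and his invariants are built from these. If $P$ is not discrete, the reduced spaces are replaced by the dense leaves of a foliation of the orbifold $M/S^1$. One can perturb $\omega$ to make $P$ discrete, but the resulting invariants depend on the perturbation (Example~\ref{ex:perturb}).

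In this paper we solve Problem~\ref{problem} in full. When $M$ is aspherical we use three invariants:
\begin{enumerate}
\item the fundamental group $\Pi$ of $M$;
\item the homomorphism $\pi_1(T)\to\Pi$ induced by an orbit;
\item the class $[\omega]\in H^2(\Pi,\R)$.
\end{enumerate}
They turn out to be complete for $T^{n-1}$ actions with isotropic orbits on aspherical manifolds of every dimension $2n$. A classification of $T^{n-1}$ actions is proposed, for discrete $P$, in~\cite[Remark 2.17]{Hen}. Henigman and Karshon~\cite{HenK} prove structural results in that direction, and leave the classification open.

Two further works are close to ours. For \emph{free} circle actions on a fixed four-manifold, Hajduk and Walczak~\cite{HW} showed that cohomologous invariant symplectic forms are isotopic. They use the theorem of Laudenbach and Blank~\cite{LB} on closed one-forms on three-manifolds, and they name the lack of an orbifold version as an obstacle for non-free actions. On the existence side, Bowden~\cite{Bow}, extending Friedl and Vidussi~\cite{FV}, determined which classes on a given four-manifold with a fixed point free circle action contain invariant symplectic forms. The four-dimensional case of our existence theorem is in large part a group-theoretic form of his result. Our main contribution is the uniqueness theorem.

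Our strategy is to pass to the universal cover $\tilde M$, where a momentum map always exists. It makes $\tilde M/\ft$ a bundle of planes over $\ft^*$. For two spaces with the same invariants, corresponding planes are quasi-isometric, and we turn these quasi-isometries into diffeomorphisms by conformally natural constructions. For hyperbolic planes we use the Douady--Earle extension. For parabolic planes we show that the quasi-isometries are nearly affine at large scales, and average. The Laudenbach--Blank theorem is not used. Uniformization along leaves goes back to Candel~\cite{Can} and others, and Meigniez and Nozawa~\cite{MN} use a leafwise barycenter map to prove rigidity of Lie foliations with locally symmetric leaves of higher dimension.

Finally, the introduction of~\cite{Hen} asks which of the four-dimensional actions preserve a K\"ahler structure, and which extend to symplectic $T^2$ actions. Theorem~\ref{thm:kahler} answers both questions in terms of the center of $\Pi$.

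\section{Definitions and main results}

Write $T=\ft/\Lambda$, and put $k=\dim T=n-1\geq1$ and $V=\ft^*$. A \textbf{space} is a closed connected symplectic $2n$-manifold with an effective, locally free, symplectic $T$ action whose orbits are isotropic. By McDuff~\cite[Proposition 2]{McD}, a symplectic circle action on a closed connected four-manifold is non-Hamiltonian exactly when it has no fixed points. So the four-dimensional spaces are the objects of Problem~\ref{problem}. On an aspherical manifold, local freeness is automatic (Theorem~\ref{thm:CR}).

A \textbf{triple} $(\Pi,j,w)$ consists of a group $\Pi$, an injective homomorphism $j$ from $\Lambda$ to the center of $\Pi$, and a class $w\in H^2(\Pi,\R)$. An isomorphism of triples is a group isomorphism $\varphi$ with $\varphi j=j'$ and $\varphi^*w'=w$. The \textbf{fundamental triple} of an aspherical space consists of $\pi_1(M)$, the map induced by an orbit, and $[\omega]$.

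Commuting elements $\gamma,\delta\in\Pi$ define a map from the two-torus to $B\Pi$. Let $w(\gamma,\delta)$ be the value of $w$ on it. For central $\delta$, this is additive in $\gamma$. Define the \textbf{period homomorphism} $a:\Pi\to V$ by
\[
\langle a(\gamma),\lambda\rangle=w(\gamma,j\lambda),\qquad\lambda\in\Lambda .
\]
If $j^*w=0$, then $a$ descends to
\[
\Gamma:=\Pi/j(\Lambda).
\]
Suppose that an invariant closed form $\Omega$ represents $w$. Integrating it over the torus swept out by a loop gives
\begin{equation}\label{eq:periods}
\langle a(\gamma),\xi\rangle=-\int_\gamma\iota_{\xi_M}\Omega .
\end{equation}
In particular $a(\Gamma)=P$.

\begin{definition}
Let $\Gamma$ be a discrete group and $a:\Gamma\to V$ a homomorphism. A \textbf{plane bundle} for $(\Gamma,a)$ is a contractible oriented $(k+2)$-manifold $Y$, with a smooth, effective, proper, cocompact, orientation-preserving action of $\Gamma$, and with a submersion $\Phi:Y\to V$ such that $\Phi(\gamma y)=\Phi(y)+a(\gamma)$.
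\end{definition}

A \textbf{planar group} is a discrete cocompact group $S$ of orientation-preserving isometries of the Euclidean or hyperbolic plane. A \textbf{fibration} of $\Gamma$ is a surjection onto a free abelian group of rank $k$ whose kernel is a planar group $S$, such that conjugation by $\Gamma$ preserves orientation, that is, acts trivially on $H^2(S,\R)\cong\R$. For finitely generated $\Gamma$, the \textbf{Bieri--Neumann--Strebel invariant} $\Sigma(\Gamma)$ is the set of non-zero homomorphisms $a:\Gamma\to\R$ for which $\{a\geq0\}$ spans a connected subgraph of a Cayley graph of $\Gamma$.

\begin{theorem}[Existence Theorem]\label{thm:existence}
A triple $(\Pi,j,w)$ is the fundamental triple of an aspherical space if and only if
\begin{enumerate}
\item $\Pi$ is torsion-free, $j^*w=0$, and $w^n\neq0$; and
\item $(\Gamma,a)$ has a plane bundle.
\end{enumerate}
For $n=2$, condition \textup{(2)} holds if and only if $\Gamma$ has a fibration and $a\in\Sigma(\Gamma)$. For any $n$, if $a(\Gamma)$ is discrete, condition \textup{(2)} holds if and only if $a:\Gamma\to a(\Gamma)$ is a fibration.
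\end{theorem}
\begin{proof}
For an aspherical space, (1) holds because $M$ is a finite-dimensional $B\Pi$, the orbits are isotropic, and $\omega^n$ is a volume form. Condition (2) is Lemma~\ref{lem:associated}. The converse is Proposition~\ref{prop:construct}. The two descriptions of (2) are Proposition~\ref{prop:criteria}.
\end{proof}

\begin{theorem}[Uniqueness Theorem]\label{thm:uniqueness}
Let $(M,\omega)$ and $(M',\omega')$ be aspherical spaces of dimension $2n\geq4$, with arbitrary groups of periods. Every isomorphism of their fundamental triples is induced by an equivariant symplectomorphism.
\end{theorem}
\begin{proof}
The isomorphism identifies the pairs $(\Gamma,a)$, so Lemma~\ref{lem:associated} gives two plane bundles for one pair. They are isomorphic by Proposition~\ref{prop:rigidity}. Proposition~\ref{prop:lift} then produces the equivariant symplectomorphism.
\end{proof}

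It remains to list the four-dimensional spaces that are not aspherical.

\begin{example}\label{ex:spheres}
Let $A,B>0$, and let $m\geq1$ and $\ell$ be coprime integers. Let $R_1$ be the rotation of $S^2$ by $2\pi\ell/m$ about the vertical axis. Let $R_2$ be the identity; if $m=2$, it may instead be a fixed half-turn about a horizontal axis. Divide $\R^2\times S^2$ by the maps
\[
(x,y,s)\mapsto(x+1,y,R_1s),\qquad (x,y,s)\mapsto(x,y+1,R_2s).
\]
Give the quotient the form $A\,dx\wedge dy+B\sigma$, where $\sigma$ is the round area form, and let $t\in\R/\Z$ act by $x\mapsto x+mt$.
\end{example}

\begin{corollary}\label{cor:four}
Up to equivariant symplectomorphism, the effective symplectic non-Hamiltonian circle actions on closed connected four-manifolds are:
\begin{enumerate}
\item exactly one aspherical space for each isomorphism class of triples such that $\Pi$ is torsion-free, $w^2\ne0$, $\Gamma$ has a fibration, and $a\in\Sigma(\Gamma)$;
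\item the spaces of Example~\ref{ex:spheres}, exactly one for each choice of $A$, $B$, $m$, $\pm\ell\bmod m$, and $R_2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:existence} and~\ref{thm:uniqueness} with Proposition~\ref{prop:spheres}.
\end{proof}

\begin{theorem}\label{thm:kahler}
Let $(M,\omega)$ be a four-dimensional space with generating vector field $X$, and let $Z$ be the center of $\pi_1(M)$.
\begin{enumerate}
\item The action extends to an effective symplectic $T^2$ action if and only if $Z$ contains $\Z^2$.
\item There is an invariant complex structure for which $\omega$ is K\"ahler if and only if $\iota_X\omega$ has a non-zero period on $Z$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n\geq3$ the results have two limits. We do not treat non-aspherical manifolds, and for non-discrete periods we do not reduce condition (2) of Theorem~\ref{thm:existence} to algebra. Also, in no dimension do we claim that cohomologous invariant forms are isotopic. Theorem~\ref{thm:uniqueness} relates them by an equivariant diffeomorphism homotopic to the identity.
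\end{remark}

\subsection{Outline}
Section~\ref{sec:prelim} states the main results that we quote. Section~\ref{sec:planes} develops the geometry of plane bundles, and Section~\ref{sec:rigid} proves that they are determined by $(\Gamma,a)$. Section~\ref{sec:moser} returns to symplectic manifolds and completes the uniqueness proof. Section~\ref{sec:construct} proves existence. Section~\ref{sec:spheres} treats the non-aspherical four-manifolds, and Section~\ref{sec:kahler} proves Theorem~\ref{thm:kahler}. Appendix~\ref{app} compares our invariants with those of~\cite{Hen} in two examples.

\section{Preliminaries}\label{sec:prelim}

In this section we collect tools from transformation groups and from conformal geometry. We write $\D$ for the open unit disc.

\begin{theorem}[Conner--Raymond~\cite{CR}]\label{thm:CR}
An effective action of a torus $T$ on a closed aspherical manifold $M$ is locally free, and an orbit map embeds $\pi_1(T)$ in the center of $\pi_1(M)$.
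\end{theorem}

\begin{theorem}[Ahlfors--Bers~\cite{AB}]\label{thm:AB}
Let $D$ be $\C$ or $\D$. Let $\mu_v(z)$ be smooth on $D\times V$, with $\sup_D|\mu_v|$ bounded away from $1$ from below, locally uniformly in $v$. Then the quasiconformal homeomorphism $f_v$ of $D$ that has Beltrami coefficient $\mu_v$ and fixes $0$ and $1$ is a diffeomorphism. It depends continuously on $v$, uniformly on the closure of $D$ in the Riemann sphere.
\end{theorem}

By interior estimates for the elliptic equation $\bar\partial f_v=\mu_v\partial f_v$, the derivatives of $f_v$ also depend continuously on $v$, locally uniformly in $D$.

\begin{theorem}[Douady--Earle~\cite{DE}]\label{thm:DE}
Every orientation-preserving homeomorphism $b$ of $\partial\D$ has an extension $E(b)$ that is a diffeomorphism of $\D$, such that $E(gbg')=gE(b)g'$ for all conformal automorphisms $g,g'$ of $\D$. The map $E$ is continuous from the uniform topology to the $C^\infty_{\rm loc}$ topology.
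\end{theorem}

Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $f$ of metric spaces is \textbf{$\eta$-quasisymmetric} if $d(x,y)\leq t\,d(x,z)$ implies $d(fx,fy)\leq\eta(t)\,d(fx,fz)$. Inverses and compositions of such maps are quasisymmetric, and so are quasiconformal homeomorphisms of $\C$, all quantitatively.

\begin{theorem}\label{thm:HK}
Let $L$ be a complete Riemannian plane. Suppose that there is $C$ such that, for all $x$ and $r$, the ball $B(x,r)$ has area between $r^2/C$ and $Cr^2$, and any two points outside it can be joined outside $B(x,r/C)$. Then there is a conformal diffeomorphism $\C\to L$, and it is quasisymmetric.
\end{theorem}

The first conclusion holds because quadratic area growth implies parabolicity~\cite{CY}. The second is a case of Heinonen--Koskela~\cite[Corollary 4.8]{HK}.

\begin{theorem}[Bers~\cite{Bers}]\label{thm:Bers}
Let $S$ be a hyperbolic planar group. Over the contractible manifold $\Teich(S)$ there is a smooth bundle of hyperbolic planes, on which the orientation-preserving automorphisms of $S$ act by smooth bundle maps that are orientation-preserving isometries on fibers. The inner automorphisms preserve each fiber, and act on it as the corresponding Fuchsian group.
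\end{theorem}

\begin{theorem}\label{thm:BNS}
\leavevmode
\begin{enumerate}
\item If $\Gamma_0$ has finite index in a finitely generated group $\Gamma$, then $a\in\Sigma(\Gamma)$ if and only if $a|_{\Gamma_0}\in\Sigma(\Gamma_0)$; see~\cite{Str}.
\item Let $N$ be a closed orientable aspherical three-manifold. Then $\Sigma(\pi_1N)$ is the set of classes of nowhere vanishing closed one-forms~\cite[Theorem E]{BNS}.
\item If such a class is invariant under a smooth orientation-preserving action of a finite group on $N$, then it contains an invariant nowhere vanishing closed one-form~\cite[Lemma 1]{Bow}.
\end{enumerate}
\end{theorem}

Whenever a discrete group acts properly and cocompactly on a manifold, $\chi$ denotes a compactly supported smooth function with $\chi\geq0$ and $\sum_\gamma\chi(\gamma^{-1}y)=1$. The next lemma is the classical Seifert construction; see~\cite{LR}.

\begin{lemma}\label{lem:seifert}
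Let $1\to B\to G\to Q\to1$ be exact, with $B$ free abelian of finite rank, and let $Q$ act smoothly, properly and cocompactly on $Y$. Then the action lifts to a smooth, proper, cocompact action of $G$ on $Y\times(B\otimes\R)$. It is affine on the second factor, its linear part is given by conjugation, and $B$ acts by its own translations.
\end{lemma}
\begin{proof}
Choose a section $s:Q\to G$ with $s(1)=1$, and write $s(\gamma)s(\delta)=c(\gamma,\delta)s(\gamma\delta)$. For $b\in B$ set
\[
bs(\gamma)\cdot(y,\xi)=\Big(\gamma y,\ b+\gamma\cdot\xi+\sum_\delta\chi(\delta^{-1}y)\,c(\gamma,\delta)\Big).
\]
The identity $\gamma\cdot c(\gamma',\delta)+c(\gamma,\gamma'\delta)=c(\gamma,\gamma')+c(\gamma\gamma',\delta)$ shows that this is an action. It is proper and cocompact because the actions of $Q$ on $Y$ and of $B$ on $B\otimes\R$ are.
\end{proof}

\section{Plane bundles}\label{sec:planes}

In this section we study the fibers of a plane bundle, and show that two plane bundles for the same pair have quasi-isometric fibers.

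Let $(Y,\Phi)$ be a plane bundle for $(\Gamma,a)$. Fix a norm on $V$ and an invariant Riemannian metric on $Y$. Put $L_v=\Phi^{-1}(v)$ and $P=a(\Gamma)$. The letter $d$ denotes the \emph{intrinsic} distance in a fiber.

For $v\in V$, let $H_v$ be the time-one flow of the vector field that is orthogonal to the fibers and projects to $v$. This vector field is $\Gamma$-invariant, hence complete. Thus $H_v$ commutes with $\Gamma$ and satisfies $\Phi H_v=\Phi+v$. By cocompactness it is $e^{C|v|}$-bilipschitz, on $Y$ and between fibers. The map $(y,v)\mapsto H_v(y)$ is a diffeomorphism $L_0\times V\to Y$. We deduce the following.
\begin{itemize}
\item The fibers are complete oriented planes, and $P$ is cocompact in $V$.
\item The fibers are uniformly bilipschitz to $L_0$, by maps $H_v\gamma$ with $v$ bounded.
\item The group $\ker a$ acts effectively on each fiber.
\item The map $\tau_\gamma:=H_{-a(\gamma)}\gamma$ preserves each fiber and its orientation, and is $e^{C|a(\gamma)|}$-bilipschitz.
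\end{itemize}

\begin{lemma}\label{lem:proper}
For every $r$ there is $r'$ such that points of one fiber at distance at most $r$ in $Y$ are at distance at most $r'$ in the fiber.
\end{lemma}
\begin{proof}
Project a shortest path between two points of $L_v$ to $L_v$ by $y\mapsto H_{v-\Phi(y)}(y)$. Along the path $|v-\Phi|\leq Cr$. By cocompactness, the derivative of the projection is therefore bounded in terms of $r$.
\end{proof}

\begin{lemma}\label{lem:dense}
For every $\varepsilon>0$ there is $\rho(\varepsilon)$ such that, for any $x,y$ in one fiber, some $\gamma\in\Gamma$ satisfies $|a(\gamma)|<\varepsilon$ and $d(\tau_\gamma x,y)\leq\rho(\varepsilon)$.
\end{lemma}
\begin{proof}
Let $K$ be compact with $\Gamma K=Y$. Choose a finite set $\Delta\subset\Gamma$ such that $a(\Delta)$ is $\varepsilon$-dense in the bounded set $P\cap(\Phi(K)-\Phi(K))$. Write $x=gx_0$ and $y=hy_0$ with $x_0,y_0\in K$. Then $a(hg^{-1})=\Phi(x_0)-\Phi(y_0)$, so for some $\delta\in\Delta$ the element $\gamma=h\delta^{-1}g^{-1}$ has $|a(\gamma)|<\varepsilon$. The distance in $Y$ from $\gamma x$ to $y$ equals that from $\delta^{-1}x_0$ to $y_0$, and so is bounded. Now apply Lemma~\ref{lem:proper}.
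\end{proof}

The next lemma is Tischler's perturbation argument~\cite{Tis}.

\begin{lemma}\label{lem:tischler}
If $P$ is discrete, then $a:\Gamma\to P$ is a fibration, and $\ker a$ acts cocompactly on $L_0$. In general, $a$ is a limit of fibrations onto lattices in $V$. In particular, $\Gamma$ has no non-trivial finite normal subgroup.
\end{lemma}
\begin{proof}
If $P$ is discrete it is a lattice, and $L_0/\ker a$ is a fiber of $Y/\Gamma\to V/P$, hence compact. Uniformizing $L_0$ shows that $\ker a$ is planar. Conjugation by $\gamma$ is induced by $\tau_\gamma$, so it preserves orientation.

For a homomorphism $b:\Gamma\to V$, the function $\Phi_b(y)=\sum_\gamma\chi(\gamma^{-1}y)b(\gamma)$ satisfies $\Phi_b(\gamma y)=\Phi_b(y)+b(\gamma)$. For small $b$, the map $\Phi+\Phi_b$ is a submersion, and gives a plane bundle for $(\Gamma,a+b)$. Since $\Gamma$ is finitely generated, we can choose $b$ arbitrarily small with $a+b$ rational in a fixed basis of $V$. The first part then applies.

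A finite normal subgroup lies in the planar kernel $S$ of a fibration. If it were non-trivial, it would fix a unique point of the plane, and $S$ would fix this point too.
\end{proof}

Next we uniformize all the fibers at once. Choose a conformal map $c_0:D\to L_0$, where $D$ is $\D$ or $\C$. We call $Y$ \textbf{hyperbolic} or \textbf{parabolic} accordingly. Let $\mu_v$ be the Beltrami coefficient of the pullback of the metric of $L_v$ by $H_vc_0$. Theorem~\ref{thm:AB} applies, and
\[
c_v:=H_v\,c_0\,f_v^{-1}:D\to L_v
\]
is conformal. A map is \textbf{over $V$} if it commutes with the projections to $V$. A continuous map over $V$ is \textbf{fiberwise $C^1$} if its derivative along the fibers exists and is continuous on the total space. The coordinates $(z,v)\mapsto c_v(z)$ and their inverse are fiberwise $C^1$. In the hyperbolic case, the Poincar\'e metrics of the fibers are thus continuous on $Y$ and invariant, so they are uniformly bilipschitz to the given metrics.

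Let $(Y',\Phi')$ be a second plane bundle for $(\Gamma,a)$, and mark its data by primes.

\begin{lemma}\label{lem:qi}
There is a continuous equivariant map $u:Y\to Y'$ over $V$. It restricts to quasi-isometries $L_v\to L'_v$ with constants independent of $v$. Moreover, $d(uH_vy,H'_vuy)$ is bounded for $y\in Y$ and $v$ in a bounded set.
\end{lemma}
\begin{proof}
A finite weighted set of points in a fiber of $Y'$ has a conformally natural barycenter, which varies continuously. In $\C$ take the affine combination, and in $\D$ minimize the weighted sum of squared hyperbolic distances. Let $u_0$ be any continuous map over $V$, and let $u(y)$ be the barycenter of the points $\gamma u_0(\gamma^{-1}y)$ with weights $\chi(\gamma^{-1}y)$. Then $u$ is equivariant. Construct $u':Y'\to Y$ in the same way.

By cocompactness and Lemma~\ref{lem:proper}, both maps send pairs with $d\leq1$ to pairs at bounded distance $d$, and $u'u$ and $uu'$ move points a bounded distance $d$. Since the fibers are geodesic spaces, the second claim follows. The last claim also follows from cocompactness and Lemma~\ref{lem:proper}.
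\end{proof}

\begin{lemma}\label{lem:parabolic}
Suppose that $Y$ is parabolic. Then either $a$ is a fibration with Euclidean kernel, or $\Gamma$ is nilpotent. In both cases $L_0$ is quasi-isometric to $\R^2$.
\end{lemma}
\begin{proof}
The group $\ker a$ embeds in the group $\Aff(\C)$ of complex affine maps, so $\Gamma$ is solvable. Hence the kernel $S$ of a fibration of $\Gamma$ is Euclidean. If $a|_S=0$, then $P$ is generated by $k$ elements and spans $V$. So $P$ is a lattice, and $\ker a=S$ acts properly and cocompactly on $L_0$. This gives the quasi-isometry.

If $a|_S\neq0$, then $S$ has infinite abelianization, so $S\cong\Z^2$. The image of $\Gamma$ in $SL_2(\Z)$ fixes the non-zero covector $a|_S$, so it is unitriangular in a suitable real basis. Thus $\Gamma$ is torsion-free and nilpotent. By Malcev's theorem it is a cocompact lattice in a simply connected nilpotent Lie group $\mathcal N$ of dimension $k+2$, and $a$ extends to a surjection $\mathcal N\to V$. The kernel is a simply connected nilpotent group of dimension two, that is, $\R^2$. With a left-invariant metric, $\mathcal N$ is a plane bundle for $(\Gamma,a)$ with flat fibers. Apply Lemma~\ref{lem:qi} with $Y'=\mathcal N$.
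\end{proof}

\section{Rigidity of plane bundles}\label{sec:rigid}

The goal of this section is the following proposition.

\begin{proposition}\label{prop:rigidity}
Any two plane bundles $Y,Y'$ for $(\Gamma,a)$ are related by a $\Gamma$-equivariant diffeomorphism over $V$.
\end{proposition}

We first show that smoothness across the fibers need not be checked.

\begin{lemma}\label{lem:smooth}
It suffices to find an equivariant fiberwise $C^1$ map $F:Y\to Y'$ whose derivative along the fibers is everywhere invertible.
\end{lemma}
\begin{proof}
Identify $Y$ and $Y'$ smoothly with $\R^2\times V$, and mollify the first component of $F$. This gives smooth maps $F_\varepsilon$ over $V$ that converge to $F$ locally uniformly, together with their fiber derivatives. Let $G_\varepsilon(y)$ be the Riemannian center of mass, in the fiber $L'_{\Phi(y)}$, of the points $\gamma F_\varepsilon(\gamma^{-1}y)$ with weights $\chi(\gamma^{-1}y)$.

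For $y$ in a compact set, finitely many $\gamma$ contribute, and each map $\gamma F_\varepsilon\gamma^{-1}$ tends to $F$. The center of mass of nearby points is a smooth function of the points, the weights and the fiber, and it equals $p$ when all the points equal $p$. So for small $\varepsilon$ the map $G_\varepsilon$ is defined, smooth and equivariant. By the chain rule it converges to $F$ together with its fiber derivative. By cocompactness, $G_\varepsilon$ is a local diffeomorphism for small $\varepsilon$. It is proper, being equivariant for proper cocompact actions. Hence it is a covering of the contractible manifold $Y'$, and so a diffeomorphism.
\end{proof}

\subsection{Hyperbolic fibers}
\begin{proof}[Proof of Proposition~\ref{prop:rigidity} when $Y$ and $Y'$ are both hyperbolic]
In the coordinates $c_v$ and $c'_v$, the map $u$ of Lemma~\ref{lem:qi} is a family of quasi-isometries $u_v$ of the hyperbolic plane. Each induces a homeomorphism $b_v$ of $\partial\D$. After reversing the orientation of $Y'$ if necessary, $b_0$ preserves orientation.

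In these coordinates, $H_v:L_0\to L_v$ is $f_v$. By Lemma~\ref{lem:qi}, the maps $u_vf_v$ and $f'_vu_0$ are a bounded hyperbolic distance apart. Therefore $b_v=f'_vb_0f_v^{-1}$ on $\partial\D$, and $b_v$ is continuous in $v$ by Theorem~\ref{thm:AB}. Put $F(z,v)=(E(b_v)(z),v)$. The group $\Gamma$ acts by conformal maps between fibers, and these intertwine the $b_v$ because $u$ is equivariant. By Theorem~\ref{thm:DE}, $F$ satisfies the hypotheses of Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{Parabolic fibers}
Suppose now that one of the bundles is parabolic. By Lemmas~\ref{lem:parabolic} and~\ref{lem:qi}, both $L_0$ and $L_0'$ are quasi-isometric to $\R^2$. They satisfy the hypotheses of Theorem~\ref{thm:HK}. For bounded $r$ this holds because cocompactness bounds the curvature and the injectivity radius, and for large $r$ it follows from the quasi-isometry. So both bundles are parabolic. The fibers of each bundle are uniformly bilipschitz to one another, so there is a single $\eta$ such that all conformal diffeomorphisms from $\C$ to a fiber of $Y$ or $Y'$ are $\eta$-quasisymmetric.

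Each fiber is a complex affine line, so it has a notion of round disc. For $R>0$, let $D_y=D_y(R)$ be the round disc centered at $y$ whose Riemannian area is $R^2$. Quasisymmetry and the area bounds give a constant $c$, independent of $y$ and $R$, with
\begin{equation}\label{eq:round}
B(y,R/c)\subset D_y\subset B(y,cR).
\end{equation}
The same holds in $Y'$.

Take any sequences $R_i\to\infty$ and $x_i\in Y$. Let $p_i$ be a conformal parametrization by $\C$ of the fiber through $x_i$, taking $\D$ to $D_{x_i}(R_i)$. Define $p'_i$ likewise at $u(x_i)$. Put $u_i=(p'_i)^{-1}up_i$, so that $u_i(0)=0$. Let $d_i$ and $d_i'$ be the pullbacks of $d/R_i$ to $\C$. These metrics are $\eta$-quasisymmetric to the Euclidean one, and they give the pair $0,1$ a distance in $[1/c,c]$. Hence:
\begin{itemize}
\item[$(*)$] A bound on the distance from $0$ in one of $d_i$, $d_i'$, $|\cdot|$ gives such a bound in the others, and on such bounded sets the identity maps between the three metrics are uniformly continuous. All these estimates are independent of $i$.
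\end{itemize}

\begin{lemma}\label{lem:blowdown}
A subsequence of $(u_i)$ converges locally uniformly to an invertible real linear map of $\C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:qi},
\[
C^{-1}d_i(z,z')-C/R_i\ \leq\ d'_i(u_iz,u_iz')\ \leq\ Cd_i(z,z')+C/R_i .
\]
By $(*)$ and the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly to a continuous, injective, proper map $\psi:\C\to\C$. By invariance of domain, $\psi$ is a homeomorphism. Consider the closed subgroup
\[
G=\{g\in\Aff(\C)\ :\ \psi g\psi^{-1}\in\Aff(\C)\}.
\]

We claim that $G$ is transitive. Fix $\zeta\in\C$, and let $\varepsilon_i\to0$ so slowly that $\rho(\varepsilon_i)/R_i\to0$. Lemma~\ref{lem:dense} gives $\gamma_i$ with $|a(\gamma_i)|<\varepsilon_i$ and $d(\tau_{\gamma_i}x_i,p_i(\zeta))\leq\rho(\varepsilon_i)$. Put
\[
g_i=p_i^{-1}\tau_{\gamma_i}p_i,\qquad g'_i=(p'_i)^{-1}\tau'_{\gamma_i}p'_i .
\]
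Then $g_i(0)\to\zeta$. By equivariance and Lemma~\ref{lem:qi}, $d'_i(u_ig_iz,g'_iu_iz)\leq C/R_i$ for all $z$. In particular $g'_i(0)\to\psi(\zeta)$. The maps $g_i$ and $g'_i$ are $e^{C\varepsilon_i}$-bilipschitz for $d_i$ and $d_i'$ respectively. So their quasiconformal dilatations tend to $1$, and by $(*)$ the images of $0$ and $1$ stay bounded and apart. After passing to a subsequence, they converge locally uniformly to conformal automorphisms $g,g'$ of $\C$. These satisfy $\psi g=g'\psi$ and $g(0)=\zeta$, which proves the claim.

Next, $G$ contains all translations. Its Lie algebra $\mathfrak g$ consists of vector fields $(\lambda z+b)\partial_z$, and by transitivity these span the tangent plane at every point. Let $W\subset\mathfrak g$ be the real subspace of constant fields. If $W=0$, then $\mathfrak g$ is abelian, and the unique zero of a non-zero element is a zero of every element. If $\dim W=1$, then $\lambda W\subset W$ forces every $\lambda$ to be real. Then $\mathfrak g$ is spanned by $W$ and at most one further field, which has a zero. Both cases contradict the spanning property, so $\dim W=2$.

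Thus $\psi$ conjugates each non-trivial translation to a complex affine map with no fixed point, that is, to a translation. Since $\psi(0)=0$, we get $\psi(z+\zeta)=\psi(z)+\psi(\zeta)$. An additive homeomorphism of $\C$ is real linear and invertible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity} in the parabolic case]
Fix $R>0$. In a conformal coordinate $z$ on a fiber, let $dm$ be Lebesgue measure, and let $r(y)$ be the radius of $D_y(R)$. Let $A_y$ be the real affine map from the fiber of $y$ to the corresponding fiber of $Y'$ that minimizes $\int_{D_y}|u-A_y|^2\,dm$. In the coordinates $c_v,c'_v$, both $r(y)$ and $A_y$ are continuous in $y\in Y$.

Choose a smooth $\kappa:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac14]$ and $0$ on $[1,\infty)$. For $x,y$ in one fiber, put
\[
K(x,y)=\kappa\Big(\frac{|z(x)-z(y)|^2}{r(y)^2}\Big),\qquad
F_R(x)=\frac{\int K(x,y)A_y(x)\,dm(y)}{\int K(x,y)\,dm(y)} .
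\]
We have $K(x,x)=1$, and by~\eqref{eq:round}, $K(x,y)=0$ when $d(x,y)>cR$. So $F_R$ is well defined and fiberwise $C^1$. It is unchanged by complex affine changes of coordinates in the source and target fibers, so it is equivariant.

By Lemma~\ref{lem:smooth}, it remains to show that for some $R$ the fiber derivative of $F_R$ is everywhere invertible. If not, it is singular at points $x_i$ for some $R_i\to\infty$. Work in the coordinates $p_i,p'_i$, and pass to a subsequence with $u_i\to\psi$ as in Lemma~\ref{lem:blowdown}.

Consider the points $y$ with $d_i(0,y)\leq2c$. They include every $y$ that contributes to $F_{R_i}$ on $\D$. By~\eqref{eq:round} and $(*)$, their discs $D_y$ lie in a fixed compact set and have radii bounded below, independently of $i$. This has two consequences. First, $A_y-\psi$ is the $L^2(D_y)$ projection of $u_i-\psi$ to the affine maps, so its coefficients tend to zero uniformly in $y$. Second, $\int K(0,y)\,dm(y)$ is bounded below, and the integrals of $K$ and $|d_xK|$ at $x=0$ are bounded above. Differentiating
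\[
F_{R_i}(x)-\psi(x)=\frac{\int K(x,y)\,(A_y-\psi)(x)\,dm(y)}{\int K(x,y)\,dm(y)}
\]
at $x=0$ gives $dF_{R_i}(0)\to\psi$. Since $\psi$ is invertible, this is a contradiction.
\end{proof}

\section{From plane bundles to equivariant symplectomorphisms}\label{sec:moser}

In this section we attach a plane bundle to each aspherical space, and show that it determines the space once the fundamental triple is given.

Let $M$ be an aspherical space. The action lifts to an action of the vector group $\ft$ on $\tilde M$. This action commutes with $\Pi$, and $\lambda\in\Lambda$ acts as the deck transformation $j(\lambda)$. Choose $\Phi:\tilde M\to V$ with $\iota_{\xi_M}\omega=-d\langle\Phi,\xi\rangle$.

\begin{lemma}\label{lem:associated}
The group $\ft$ acts freely and properly on $\tilde M$, and $\Phi$ makes $Y=\tilde M/\ft$ a plane bundle for $(\Gamma,a)$.
\end{lemma}
\begin{proof}
The lattice $\Lambda$ acts freely and properly by Theorem~\ref{thm:CR}. As it is cocompact in $\ft$, the action of $\ft$ is proper. Its stabilizers are then compact, hence trivial. So $\tilde M\to Y$ is a principal $\ft$-bundle, and $Y$ is a contractible manifold.

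The action of $\Gamma$ on $Y$ is cocompact and preserves orientation. It is proper because $\Pi$ acts properly and $\ft/\Lambda$ is compact. Suppose that $\gamma\in\Pi$ acts trivially on $Y$, and take $x\in\tilde M$ above a point with trivial $T$-stabilizer. Then $\gamma x=\xi\cdot x$ for some $\xi$, which must lie in $\Lambda$. So $\gamma\in j(\Lambda)$, and $\Gamma$ acts effectively.

The map $\Phi$ is $\ft$-invariant because the orbits are isotropic. It is a submersion because the action is locally free, and it is equivariant by~\eqref{eq:periods}.
\end{proof}

Fix a basis $\xi_1,\dots,\xi_k$ of $\ft$, and write $\iota_i$ for contraction with $(\xi_i)_M$. Let $\alpha_1,\dots,\alpha_k$ be one-forms that vanish on the orbits, and let $\Omega$ be a two-form with $\iota_i\Omega=\alpha_i$. Then
\begin{equation}\label{eq:linear}
\iota_k\cdots\iota_1\Omega^n=\pm\, n!\ \Theta\wedge\Omega,\qquad\Theta:=\alpha_1\wedge\dots\wedge\alpha_k,
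\end{equation}
with a sign that depends only on $k$. The contraction is injective on top-degree forms. So, for fixed $\alpha_i$, the form $\Omega^n$ is an affine function of $\Omega$. This is the convexity used in~\cite{Kar,KT1,HW}.

\begin{proposition}\label{prop:lift}
Let $\varphi$ be an isomorphism between the fundamental triples of $M$ and $M'$. If there is a $\varphi$-equivariant diffeomorphism $\overline F:Y\to Y'$ over $V$, then $\varphi$ is induced by an equivariant symplectomorphism.
\end{proposition}
\begin{proof}
Principal $\ft$-bundles are trivial, so $\overline F$ has a $\ft$-equivariant lift $F_0:\tilde M\to\tilde M'$. For $\gamma\in\Pi$, the map $\varphi(\gamma)F_0\gamma^{-1}$ is another such lift, and it depends only on the image of $\gamma$ in $\Gamma$. The fibers of $\tilde M'\to Y'$ are affine spaces. For $x\in\tilde M$ above $y\in Y$ we may therefore put
\[
\tilde F(x)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}y)\ \varphi(\gamma)F_0(\gamma^{-1}x).
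\]
This lift of $\overline F$ is equivariant for both $\ft$ and $\Pi$. It descends to a $T$-equivariant diffeomorphism $F:M\to M'$ that induces $\varphi$.

Let $\omega_1=F^*\omega'$. Since $\overline F$ is over $V$, we have $\iota_i\omega_1=\iota_i\omega$. Since $\varphi^*w'=w$, the two forms are cohomologous, and so they define the same orientation. By~\eqref{eq:linear}, each $\omega_s=(1-s)\omega+s\omega_1$, $0\le s\le1$, is symplectic. Write $\omega_1-\omega=d\beta$, and average $\beta$ to make it invariant. The vector fields defined by $\iota_{X_s}\omega_s=-\beta$ are invariant, and by Moser's argument their flow satisfies $\Psi_1^*\omega_1=\omega$. The required map is $F\Psi_1$.
\end{proof}

\section{Construction of spaces}\label{sec:construct}

In this section we build a space from a triple and a plane bundle, and then build plane bundles from groups.

\begin{lemma}\label{lem:contract}
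Let a torus act locally freely on a closed manifold, and let $\xi_i$ be a basis of its Lie algebra. Let $\Omega_0$ be an invariant closed two-form, and let $\alpha_i$ be invariant closed one-forms with $[\alpha_i]=[\iota_i\Omega_0]$. Then $[\Omega_0]$ contains an invariant form $\Omega$ with $\iota_i\Omega=\alpha_i$.
\end{lemma}
\begin{proof}
Write $\alpha_i-\iota_i\Omega_0=dq_i$, with $q_i$ invariant by averaging. Choose invariant one-forms $\theta_i$ with $\iota_l\theta_i=\delta_{il}$, and put $\Omega=\Omega_0-d(\sum_i q_i\theta_i)$.
\end{proof}

\begin{proposition}\label{prop:construct}
A triple that satisfies conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:existence} is the fundamental triple of an aspherical space.
\end{proposition}
\begin{proof}
\emph{Step 1: the manifold.} Let $(Y,\Phi)$ be a plane bundle. By Lemma~\ref{lem:seifert}, $\Pi$ acts properly and cocompactly on $Y\times\ft$. The action is free because $\Pi$ is torsion-free. The quotient $M$ is a closed orientable aspherical manifold, which we orient so that $w^n>0$. Translation in $\ft$ induces a $T$ action whose stabilizers are isomorphic to those of $\Gamma$ on $Y$. It is therefore locally free and effective, and its orbits induce $j$.

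The forms $\alpha_i=-d\langle\Phi,\xi_i\rangle$ descend to $M$. By~\eqref{eq:periods} and Lemma~\ref{lem:contract}, $w$ contains an invariant form $\Omega$ with $\iota_i\Omega=\alpha_i$. Identify basic forms on $M$ with $\Gamma$-invariant forms on $Y$. Then $\nu=\Theta\wedge\Omega$ is a top-degree form on $Y$. By~\eqref{eq:linear}, we can orient $Y$ so that $\nu$ and $\Omega^n$ have the same sign at corresponding points. For invariant functions $f$, the integral $\int_Y\chi f\nu$ is a fixed positive multiple of $\int_Mf\,\Omega^n$.

It suffices to find an invariant one-form $\beta$ on $Y$ with
\begin{equation}\label{eq:goal}
\nu+\Theta\wedge d\beta>0 .
\end{equation}
Indeed, $\Omega+d\beta$ is then an invariant symplectic form in $w$ for which the orbits are isotropic.

\emph{Step 2: integration along the fibers} (compare Haefliger~\cite{Hae}). Choose a subgroup $P_0\subset P$ that is a lattice in $V$. For a compactly supported top-degree form $\mu$ on $Y$, let $\Phi_*\mu\in C_c^\infty(V)$ be the density of its pushforward. Let $I\mu\in C^\infty(V/P_0)$ be the sum of the $P_0$-translates of this density, and let $\Tr\mu=\sum_{\gamma\in\Gamma}\gamma^*\mu$. We claim that
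\begin{equation}\label{eq:haefliger}
I\mu=0\quad\Longrightarrow\quad\Tr\mu=\Theta\wedge d\beta\ \text{ for some invariant }\beta .
\end{equation}
Choose $\vartheta\in C_c^\infty(V)$ with $\vartheta\geq0$ and $\sum_{p\in P_0}\vartheta(\cdot+p)=1$. Put $g=\Phi_*\mu$ and $g_p=\vartheta(\cdot+p)g$. Then $\sum_pg_p(\cdot-p)=\vartheta\,I\mu=0$, so $g$ is the finite sum $\sum_p\big(g_p-g_p(\cdot-p)\big)$. For each non-zero $g_p$, choose a compactly supported $\mu_p$ with $\Phi_*\mu_p=g_p$, and $\gamma_p$ with $a(\gamma_p)=-p$. The form $\mu-\sum_p(\mu_p-\gamma_p^*\mu_p)$ has integral zero along every fiber of $Y\cong\R^2\times V$. By the compactly supported Poincar\'e lemma with parameters, it equals $\Theta\wedge d\beta_0$ with $\beta_0$ compactly supported. Summing over $\Gamma$ proves~\eqref{eq:haefliger}.

\emph{Step 3: the Duistermaat--Heckman density is constant.} Let $\mu=\chi\nu$, so that $\Tr\mu=\nu$. We claim that the average of $I\mu$ over the compact group $\overline P/P_0$ is a positive constant. Its integral is positive because $w^n>0$. Its other Fourier coefficients are multiples of
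\[
\int_Me_\xi\,\Omega^n,\qquad e_\xi=\exp(2\pi i\langle\Phi,\xi\rangle),
\]
where $\xi\neq0$ and $\langle P,\xi\rangle\subset\Z$. These vanish by the localization argument of~\cite{BV}, as follows. The form $e_\xi e^\Omega$ is closed for $d_\xi=d+2\pi i\,\iota_{\xi_M}$. Choose an invariant one-form $\theta$ with $\theta(\xi_M)=1$. Then $d_\xi\theta=2\pi i+d\theta$ is invertible and $d_\xi$-closed. So $e_\xi e^\Omega=d_\xi\big(\theta\,(d_\xi\theta)^{-1}e_\xi e^\Omega\big)$, whose top-degree part is exact.

\emph{Step 4: positivity.} The average in Step 3 is a uniform limit of finite convex combinations of $P$-translates of $I\mu$. Replacing $\mu$ by a suitable convex combination of the forms $\gamma^*\mu$, we get $I\mu>0$, and still $\Tr\mu=\nu$. Let $\nu_+$ be an invariant positive volume form on $Y$. For small $\varepsilon>0$, the function $g_1=I\mu-\varepsilon I(\chi\nu_+)$ is positive. Choose a compactly supported $\mu_1\geq0$ with $\Phi_*\mu_1=\vartheta g_1$. Then $I(\varepsilon\chi\nu_++\mu_1-\mu)=0$. By~\eqref{eq:haefliger}, there is an invariant $\beta$ with $\nu+\Theta\wedge d\beta=\varepsilon\nu_++\Tr\mu_1$. This proves~\eqref{eq:goal}.
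\end{proof}

\begin{proposition}\label{prop:criteria}
If $a(\Gamma)$ is discrete, then $(\Gamma,a)$ has a plane bundle if and only if $a:\Gamma\to a(\Gamma)$ is a fibration. If $k=1$, then $(\Gamma,a)$ has a plane bundle if and only if $\Gamma$ has a fibration and $a\in\Sigma(\Gamma)$.
\end{proposition}
\begin{proof}
In the first statement, necessity is Lemma~\ref{lem:tischler}. Conversely, let $a$ be a fibration onto a lattice $P$, with kernel $S$. If $S$ is Euclidean, its translation subgroup $B\cong\Z^2$ is normal in $\Gamma$. Apply Lemma~\ref{lem:seifert} to the action of $\Gamma/B$ on $V$ through $a$. The resulting action on $V\times\R^2$ preserves orientation. It is effective because $S/B$ acts effectively on $B$.

If $S$ is hyperbolic, then $\Gamma$ acts by conjugation on the bundle of Theorem~\ref{thm:Bers}, and $P=\Gamma/S$ acts on $\Teich(S)$. The bundle $(V\times\Teich(S))/P\to V/P$ has contractible fibers, so it has a smooth section. This is an equivariant map $V\to\Teich(S)$. Pulling back the bundle of hyperbolic planes by it gives a plane bundle for $(\Gamma,a)$.

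Now let $k=1$. By Lemma~\ref{lem:tischler}, we may assume that $\Gamma$ has a fibration, so $\Gamma\cong S\rtimes\Z$. A planar group has a characteristic torsion-free subgroup of finite index. Hence $\Gamma$ has a normal torsion-free subgroup $\Gamma_0$ of finite index.

If $(Y,\Phi)$ is a plane bundle for $(\Gamma,a)$, then $d\Phi$ is a nowhere vanishing closed form on $Y/\Gamma_0$. So $a\in\Sigma(\Gamma)$ by Theorem~\ref{thm:BNS}. Conversely, let $a\in\Sigma(\Gamma)$, and let $Y$ be the plane bundle constructed above from a fibration of $\Gamma$. By Theorem~\ref{thm:BNS}, the class $a|_{\Gamma_0}$ on $Y/\Gamma_0$ contains a nowhere vanishing closed form invariant under $\Gamma/\Gamma_0$. A primitive of its lift to $Y$ is a submersion. Its period homomorphism agrees with $a$ on $\Gamma_0$, and hence on $\Gamma$.
\end{proof}

\section{Four-dimensional spaces that are not aspherical}\label{sec:spheres}

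In this section we show that the remaining four-dimensional spaces have discrete periods, and read off their list from~\cite{Hen}.

\begin{proposition}\label{prop:spheres}
A four-dimensional space that is not aspherical is equivariantly symplectomorphic to a space of Example~\ref{ex:spheres}, for a unique choice of $A$, $B$, $m$, $\pm\ell\bmod m$, and $R_2$.
\end{proposition}
\begin{proof}
Perturb $\omega$ to a rational invariant symplectic form. By~\cite[Lemmas 2.2 and 2.4]{Hen}, $M$ fibers over the circle, and the fiber is a connected Seifert manifold of Euler number zero. Its base orbifold has positive Euler characteristic, since otherwise the fiber and $M$ would be aspherical. So the base has genus zero, and $b_1(M/S^1)=1$. The form $\iota_X\omega$ is basic, so the periods of the original form are discrete, and no perturbation was needed.

Let $(n_i,a_i)$ be the isotropy data. The vanishing of the Euler number gives $\sum a_i/n_i\in\Z$. This excludes a single cone point, and it excludes the orders $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. So the isotropy data are empty, or of the form $(m,\ell),(m,m-\ell)$. The label-preserving mapping class group is trivial unless $m=2$, when it has order two and exchanges the two points.

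In genus zero, the fibration and de Rham invariants of~\cite{Hen} take only one value. By~\cite[Theorem 2.14]{Hen}, the space is therefore determined by its periods, reduced area, isotropy data and monodromy. In Example~\ref{ex:spheres} these are $mA\Z$, $4\pi B/m$, the two weights $\pm\ell\bmod m$, and the class of $R_2$. So every possibility occurs exactly once.
\end{proof}

\section{K\"ahler structures and extensions of the action}\label{sec:kahler}

In this section we apply Theorem~\ref{thm:uniqueness} by constructing a symmetric model with a given fundamental triple. The $T$ action on such a model is automatically effective. Indeed, its kernel embeds as a finite central subgroup of $\Gamma$, which is trivial by Lemma~\ref{lem:tischler}.

\begin{lemma}\label{lem:nil}
An aspherical space with nilpotent fundamental group is equivariantly symplectomorphic to a nilmanifold $\Pi\backslash\mathcal N$ with a left-invariant symplectic form, on which $T$ acts by central translations.
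\end{lemma}
\begin{proof}
Let $\mathcal N$ be the Malcev completion of $\Pi$. The map $j$ extends to a map from $\ft$ to the center of $\mathcal N$. By Nomizu's theorem~\cite{Nom}, $w$ contains a left-invariant form. This form is symplectic because $w^n\neq0$, and the orbits are isotropic because $j^*w=0$. Apply Theorem~\ref{thm:uniqueness}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
In Example~\ref{ex:spheres}, the product complex structure is K\"ahler and invariant, the translations of $\R^2$ give a $T^2$ action, and $Z=\pi_1(M)=\Z^2$. So we may assume that $M$ is aspherical. Let $h=j(1)$ be the class of an orbit.

The condition in (1) is necessary by Theorem~\ref{thm:CR}. Suppose that $M$ has an invariant K\"ahler structure. It contains no rational curves, so the identity component of its automorphism group is a compact complex torus $\mathbb T$, by Fujiki~\cite{Fuj}. This torus contains the given circle. By Theorem~\ref{thm:CR}, an orbit map $\mathbb T\to M$ is a holomorphic immersion that embeds $\pi_1(\mathbb T)$ in $Z$. The pullback of $\omega$ is K\"ahler, so $w(\cdot,\cdot)$ is non-degenerate on $\pi_1(\mathbb T)$. Hence $a(z)=w(z,h)\neq0$ for some $z\in Z$.

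Conversely, suppose that $z\in Z$ and $a(z)\neq0$. Let $\Lambda'=\langle h,z\rangle\cong\Z^2$ and $W=\Lambda'\otimes\R$. The pairing $w(\cdot,\cdot)$ on $\Lambda'$ extends to a constant symplectic form $\varpi$ on $W$. Define a homomorphism $b:\Pi\to W$ by
\[
\varpi(b(\gamma),\lambda)=w(\gamma,\lambda),\qquad\lambda\in\Lambda'.
\]
It restricts to the inclusion on $\Lambda'$.

By Lemma~\ref{lem:tischler}, some fibration of $\Gamma$ is non-zero on $z$. Its kernel $S$ embeds in $\Delta=\Pi/\Lambda'$ as a normal subgroup of finite index. It follows that $\Delta$ acts properly and cocompactly, by orientation-preserving isometries, on a plane $D$ of constant curvature. For hyperbolic $S$, the finite group $\Delta/S$ fixes a point of $\Teich(S)$ by Nielsen realization~\cite{Ker}, and we take the fiber over it in Theorem~\ref{thm:Bers}. For Euclidean $S$, apply Lemma~\ref{lem:seifert} with $Y$ a point, and average an inner product.

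Let $\Pi$ act on $D\times W$ by $\gamma(x,\xi)=(\gamma x,\xi+b(\gamma))$. This action is proper, cocompact and free. The quotient $M_0$ carries a locally free action of $W/\Lambda'$, and $\varpi$ descends to $M_0$. By the definition of $b$, the contractions of $\varpi$ have the same periods as those of an invariant representative of $w$. Lemma~\ref{lem:contract} then gives a representative $\Omega$ of $w$ such that $\Omega-\varpi$ is basic. A basic two-form is a $\Delta$-invariant form on $D$, so it is cohomologous to a multiple $c\sigma$ of the area form. Since $w^2\neq0$, we have $c\neq0$.

The form $c\sigma+\varpi$ is K\"ahler for a product complex structure on $D\times W$, and both are invariant under $\Pi$ and $W$. By Theorem~\ref{thm:uniqueness}, $M$ is equivariantly symplectomorphic to $M_0$, with the circle acting in the direction of $h$. This proves (2). Dividing $W/\Lambda'$ by the finite kernel of its action also proves (1) when $a(Z)\neq0$. (For K\"ahler structures on four-manifolds that already carry a symplectic $T^2$ action, see~\cite{DP}.)

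Finally, suppose that $Z$ contains $\Z^2$ and $a(Z)=0$. Then $\ker a\subset\Gamma$ contains a central element $z$ of $\Gamma$ of infinite order. It has bounded displacement on $Y$, and hence on each fiber by Lemma~\ref{lem:proper}. No non-trivial isometry of the hyperbolic plane has bounded displacement, so $Y$ is parabolic. By Lemma~\ref{lem:parabolic}, either $\Gamma$ is nilpotent, or $a$ is a fibration with Euclidean kernel $S$. In the second case $z$ is central in $S$, so $S\cong\Z^2$. The monodromy fixes $z$ and is therefore unipotent. Thus $\Gamma$ and $\Pi$ are nilpotent in both cases. In the model of Lemma~\ref{lem:nil}, the center of $\mathcal N$ modulo $Z$ is a torus of dimension at least two. It acts freely and symplectically, and it contains the given circle. This completes the proof of (1).
\end{proof}

\appendix
\section{Examples}\label{app}

The first example shows that the invariants of~\cite{Hen} cannot be extended to non-discrete periods by perturbation. This settles the question raised in~\cite[Remark 2.16]{Hen}.

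\begin{example}\label{ex:perturb}
Let $N\to B$ be a Seifert fibration of Euler number zero over an oriented orbifold of genus $g\geq2$ with $l$ cone points. Let $\theta$ be a closed connection form, $\sigma$ an area form on $B$, and $\beta$ a closed one-form on $B$ with group of periods $\Z$. On $N\times\R/\Z$, with last coordinate $p$, consider
\[
\omega_c=\sigma+(dp+c\beta)\wedge\theta,\qquad c\in\R .
\]
These forms are invariant and symplectic, with $P=\Z+c\Z$. For $c=r/s$ in lowest terms, the reduced space is a connected unbranched $s$-fold cover of $B$. It has genus $s(g-1)+1$, and it has $sl$ cone points. So the genus invariant, and for $l>0$ the isotropy data invariant, take infinitely many values near every irrational $c$.
\end{example}

\begin{example}
Take a free circle action with discrete periods and non-zero real Euler class $e$. The last remark of~\cite[Section 11]{Hen} considers symplectic forms $\omega+\pi^*\beta$, where $\pi$ is the quotient map and $[\beta]=re$. It observes that for generic $r$, no equivariant symplectomorphism to $\omega$ preserves the circle-valued Hamiltonian. These forms are cohomologous on $M$, so they are nevertheless equivariantly symplectomorphic, by the Moser argument in Proposition~\ref{prop:lift}. The symplectomorphism shifts the Hamiltonian by a constant.

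Thus, contrary to a statement in~\cite[Section 5]{Hen}, that constant matters when $e\neq0$. To classify actions with no chosen Hamiltonian, the de Rham invariant of~\cite{Hen} must be taken modulo $\R e$, as the class $w$ automatically is. Our use of~\cite{Hen} in Section~\ref{sec:spheres} is unaffected, because $e=0$ in genus zero.
\end{example}

\end{document}
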